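\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}
\newcommand{\re}{\mathbb{R}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\test}{\mathcal{D}}
\numberwithin{equation}{section}

\begin{document}

\title[Instability of saddle-shaped solutions]{A short proof of the instability of saddle-shaped solutions for the half-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35J61, 35R11; Secondary: 35B35, 35B08.}
\keywords{Half-Laplacian, saddle-shaped solutions, Simons cone, instability.}

\begin{abstract}
We give a short proof of Cinti's theorem that, for $f$ bistable, solutions of $(-\Delta)^{1/2}u=f(u)$ in $\re^4$ and $\re^6$ whose sign changes exactly across the Simons cone are unstable. No symmetry of the solution is assumed.

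The proof uses the stability inequality twice. The first use shows that the solution is close in energy to an explicit arctangent, whatever $f$ is. The second gives the stability inequality for the cone, which is false. Maximal solutions, monotonicity properties, layer solutions and Liouville theorems are not needed. We also give a brief proof of the existence of saddle-shaped solutions, and show that they are unstable in these dimensions for an arbitrary nonlinearity.
\end{abstract}

\maketitle

\section{Introduction and results}

The subject of this paper is the equation
\begin{equation}\label{eq}
(-\Delta)^{1/2}u=f(u)\quad\text{in }\re^n,\qquad n=2m,
\end{equation}
with a bistable nonlinearity $f\in C^{1,\alpha}_{\rm loc}(\re)$, $0<\alpha<1$.

The stable form of the conjecture of De Giorgi predicts that bounded stable solutions of \eqref{eq} are one-dimensional for $n\le7$. It was proved by Cabr\'e and Sol\`a-Morales \cite{CSM} for $n=2$ and by Figalli and Serra \cite{FS} for $n=3$. For $f(u)=u-u^3$, the whole range $n\le7$ is treated in a recent preprint of Gui, Jin, Li, Xie, Yang and Zhao \cite{GJ}.

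The bound on the dimension comes from the Simons cone, which minimizes area for $n\ge8$. With
$$
s=|(x_1,\dots,x_m)|,\qquad t=|(x_{m+1},\dots,x_{2m})|,\qquad z=\frac{s-t}{\sqrt2},
$$
this cone is $\cone=\{z=0\}$. We write $\mathcal O=\{z>0\}$ and $\sigma=\operatorname{sign}z$. The solutions modelled on $\cone$ are the following.

\begin{defin}
A bounded solution $u$ of \eqref{eq} is a \emph{saddle solution} if $u=u(s,t)=-u(t,s)$ and $u>0$ in $\mathcal O$.
\end{defin}

For $-\Delta u=f(u)$, Cabr\'e and Terra \cite{CT1,CT2} constructed saddle solutions in all even dimensions and proved their instability in $\re^4$ and $\re^6$. Cinti obtained these results for \eqref{eq} in \cite{Ci}, and for the other powers of the Laplacian in \cite{Ci2}. Uniqueness, and stability for $n\geq14$, are due in the fractional case to Felipe-Navarro and Sanz-Perela \cite{FSP}. Our main purpose is a simpler proof of the instability theorem \cite[Theorem 1.7]{Ci}.

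We work with the bounded harmonic extension $v(x,\lambda)$ of $u$, for which \eqref{eq} reads
\begin{equation}\label{ext}
\Delta v=0\quad\text{in }\re^{n+1}_+,\qquad -\partial_\lambda v=f(v)\quad\text{on }\{\lambda=0\}.
\end{equation}
By \cite[Lemma 2.3]{CSM}, a bounded weak solution in a half-ball of radius $4$ is $C^{2,\alpha}$ in the closed concentric half-ball of radius $1$, with a bound depending only on $n$, $\alpha$, $f$ and $\sup|v|$. This is the only external result in the proof of the main theorem. Integrals with no indicated domain are over $\re^{n+1}_+$.

\begin{defin}
A bounded solution $u$ is \emph{stable} if
$$
Q_v(\xi):=\int|\nabla\xi|^2-\int_{\re^n}f'(u)\xi^2\ge0
$$
for all smooth (equivalently, Lipschitz) $\xi$ with compact support in $\overline{\re^{n+1}_+}$. Otherwise it is \emph{unstable}.
\end{defin}

Let $G(\rho)=\int_\rho^1f$. The hypotheses of \cite{Ci} are
\begin{gather}
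f\text{ is odd},\label{h1}\\
G\ge0=G(\pm1)\text{ in }\re,\qquad G>0\text{ in }(-1,1),\label{h2}\\
f'\text{ is decreasing in }(0,1).\label{h3}
\end{gather}
We begin with the existence theorem \cite[Theorem 1.3]{Ci}, which we prove without energy estimates.

\begin{teo}\label{existence}
Assume \eqref{h1} and \eqref{h2}. For every $m\ge1$, equation \eqref{eq} has a saddle solution with $|u|<1$. If \eqref{h3} also holds, then $Q_v(\xi)\ge0$ for all compactly supported $\xi\in C^1(\overline{\re^{n+1}_+})$ that vanish on $\cone\times[0,\infty)$.
\end{teo}

For instability we need less than \eqref{h1}--\eqref{h3}. Given $M\ge1$, we call $f$ \emph{bistable in $[-M,M]$} if
\begin{equation}\label{bist}
f(\rho)=\rho(1-\rho^2)k(\rho),\quad\text{with $k$ continuous and positive in }[-M,M].
\end{equation}
Under \eqref{h1}--\eqref{h3}, $f$ is concave in $[0,1]$, vanishes at both ends, and is not identically zero there. So $f>0$ in $(0,1)$ and $f'(0)>0>f'(1)$, and \eqref{bist} holds with $M=1$. If moreover $f<0$ in $(1,\infty)$, it holds for every $M$. The following is the main theorem.

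\begin{teo}\label{main}
Let $n=4$ or $n=6$, and let $f$ be bistable in $[-M,M]$. Then every solution of \eqref{eq} with $|u|\le M$ and $(s-t)u\ge0$ is unstable. More precisely, $Q_v$ takes negative values on test functions supported outside any given compact set.

In particular, under \eqref{h1}--\eqref{h3}, every solution with $|u|\le1$ that vanishes on $\cone$ and has the sign of $s-t$ is unstable. If $f<0$ in $(1,\infty)$, then ``$|u|\le1$'' may be replaced by ``$u$ bounded''.
\end{teo}

The proof in \cite{Ci}, following \cite{CT2}, constructs a maximal saddle solution from a barrier built on the one-dimensional layer. It then proves monotonicity properties of that solution, and finds its behaviour at infinity from two Liouville theorems. For $f(u)=u-u^3$, instability is also a consequence of \cite{GJ}, a work of more than a hundred pages. We argue directly on the given solution, with two ingredients:
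\begin{itemize}
\item[i)] If $u$ is stable, then at scale $R$ the difference between $v$ and
\begin{equation}\label{defV}
V(x,\lambda)=\frac2\pi\arctan\frac{z}{1+\lambda}
\end{equation}
has Dirichlet energy $O(R^{n-1})$, whereas $V$ has energy of order $R^{n-1}\log R$.
\item[ii)] $Q_v(\varphi\,\nabla z\cdot\nabla_xv)$ is the integral of a quadratic form in $\nabla_xv$ that involves neither $f$ nor second derivatives of $v$.
\end{itemize}
Together they allow us to replace $v$ by $V$ in the second variation.

The test function in ii) and the final use of Hardy's inequality are taken from \cite{CT2,Ci}. Passing stability to a limit interface is the approach of Tonegawa \cite{To} and Le \cite{Le} for the classical Allen--Cahn equation, and ii) is a formula of the type of the second inner variation in \cite{Le}. The function $V$ is, up to scaling, the Peierls--Nabarro layer in the variable $z$. That the logarithmic part of the energy does not depend on the potential goes back to Alberti, Bouchitt\'e and Seppecher \cite{ABS}. The simplification lies in the direct proof of i), and in the fact that by ii) such a rough estimate suffices.

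For solutions depending only on $s$ and $t$, an independent argument removes all structural assumptions on $f$. It relies on an estimate from \cite{FS}.

\begin{teo}\label{radial}
Let $n=4$ or $n=6$, and let $f\in C^{1,\alpha}_{\rm loc}(\re)$ be arbitrary. Every bounded stable solution $u=u(s,t)$ of \eqref{eq} is radial. In particular, every saddle solution is unstable.
\end{teo}

\begin{oss}
Theorem 1.7 of \cite{Ci} is worded for bounded solutions. Its proof is carried out for $-1\le u\le1$ (see Lemma 7.1 there and the paragraph after it), and bistability is understood there to include $f<0$ in $(1,\infty)$ (see the proof of Corollary 6.3). Theorem \ref{main} gives the result under either convention, and for saddle solutions Theorem \ref{radial} needs neither. One case is treated neither here nor in \cite{Ci}: $f$ has further zeros beyond $\pm1$, and $u$ both leaves $[-1,1]$ and is not a function of $s$ and $t$. The theorems of \cite{Ci} on the maximal solution and on pointwise asymptotics are not used or reproved here.
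\end{oss}

The sections are arranged as follows:
\begin{itemize}
\item Section 2 contains the proof of Theorem \ref{existence}. It is not used later.
\item Section 3 establishes ingredient i).
\item Section 4 establishes ingredient ii) and proves Theorem \ref{main}.
\item Section 5 contains the proof of Theorem \ref{radial}.
\end{itemize}

\section{Existence of a saddle solution in $\re^{2m}$}

In this section we minimize the energy in a symmetry class, as in \cite{CT1,Ci}, and exclude the zero solution by scaling. We call $w$ \emph{symmetric} if $w=w(s,t,\lambda)=-w(t,s,\lambda)$.

\begin{proof}[Proof of Theorem \ref{existence}]
Let $\widetilde G$ equal $G$ in $[-1,1]$ and $0$ elsewhere. It is even and $C^{1,1}$. We minimize
$$
\mathcal E_R(w)=\frac12\int_{C_R}|\nabla w|^2+\int_{B_R}\widetilde G(w),\qquad C_R=B_R\times(0,R),
$$
among symmetric $w\in H^1(C_R)$. Take a minimizing sequence of Lipschitz functions. They vanish on $\cone\times(0,R)$, so we may replace each $w$ by $\sigma\min\{|w|,1\}$ without raising the energy. A weak limit is a minimizer $v_R$ with $0\le\sigma v_R\le1$.

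The symmetric functions are the fixed points of a group of linear isometries of $H^1(C_R)$ that preserve $\mathcal E_R$. Hence the $H^1$-gradient of $\mathcal E_R$ at $v_R$ is symmetric. It is also orthogonal to all symmetric functions, so it is zero. Thus $v_R$ solves \eqref{ext} weakly in $C_R$. By the regularity estimate, a sequence $v_{R_j}$ with $R_j\to\infty$ converges in $C^2_{\rm loc}(\overline{\re^{n+1}_+})$ to a symmetric solution $v$ with $0\le\sigma v\le1$.

Suppose that $v\equiv0$. For $\varphi$ smooth, symmetric and compactly supported, the inequality $\mathcal E_R(v_R+\varphi)\ge\mathcal E_R(v_R)$ gives in the limit
$$
\frac12\int|\nabla\varphi|^2+\int_{\re^n}\big(\widetilde G(\varphi)-G(0)\big)\ge0 .
$$
Since $G(0)>0=G(\pm1)$, the second term is negative when $\varphi(\cdot,0)$ is close in $L^1$ to $\sigma\mathbf 1_{B_1}$. Replacing $\varphi$ by $\varphi(\cdot/L)$ multiplies the two terms by $L^{n-1}$ and $L^n$, a contradiction for large $L$. So $v\not\equiv0$. As $f(0)=f(1)=0$, the strong maximum principle and Hopf's lemma give $0<v<1$ in $\mathcal O\times[0,\infty)$. Therefore $u=v(\cdot,0)$ is a saddle solution.

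The last assertion follows by the usual argument. Testing \eqref{ext} in $\mathcal O\times(0,\infty)$ with $\xi^2/(v+\varepsilon)$,
$$
\int_{\mathcal O}\frac{f(u)}{u+\varepsilon}\,\xi^2
=\int_{\mathcal O\times(0,\infty)}\Big(\frac{2\xi\nabla\xi\cdot\nabla v}{v+\varepsilon}-\frac{\xi^2|\nabla v|^2}{(v+\varepsilon)^2}\Big)
\le\int_{\mathcal O\times(0,\infty)}|\nabla\xi|^2 .
$$
Let $\varepsilon\to0$, use $f(u)/u\ge f'(u)$, which follows from \eqref{h3}, and add the corresponding inequality in $\{z<0\}$.
\end{proof}

\section{Asymptotic behaviour in the energy norm}

In this section we compare a stable solution with the function $V$ in \eqref{defV}. Let $\test$ be the set of smooth functions with compact support in $\{st>0\}\times[0,\infty)$. For $\varphi\in\test$ we write $\varphi_R=\varphi(\cdot/R)$. On $v$ and $z$, the indices $i,j,k\in\{1,\dots,n\}$ denote derivatives in $x$, and repeated indices are summed. In $\{st>0\}$ we have
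\begin{equation}\label{z}
\begin{gathered}
|\nabla z|=1,\qquad z_iz_{ik}=0,\\
\Delta z=-\frac{(m-1)z}{st},\qquad |D^2z|^2=\frac{m-1}{2}\Big(\frac1{s^2}+\frac1{t^2}\Big).
\end{gathered}
\end{equation}
Since $V$ is harmonic in the two variables $(z,\lambda)$,
\begin{equation}\label{V}
\begin{gathered}
\nabla_xV=V_z\nabla z,\qquad V_z=\frac2\pi\,\frac{1+\lambda}{z^2+(1+\lambda)^2},\\
|\Delta V|=|V_z\Delta z|\le\frac{m-1}{st}.
\end{gathered}
\end{equation}

\begin{prop}\label{close}
Let $f$ be bistable in $[-M,M]$, and let $u$ solve \eqref{eq} with $|u|\le M$ and $zu\ge0$. Assume that $Q_v(\xi)\ge0$ for all test functions supported outside some compact set. Then for every compact $K\subset\{st>0\}\times[0,\infty)$,
$$
\int_{RK}|\nabla(v-V)|^2=O(R^{n-1})\quad\text{as }R\to\infty .
$$
\end{prop}

\begin{proof}
Fix $\zeta\in\test$ with $\zeta=1$ near $K$, and set
$$
w=V-v,\qquad I=\int|\nabla(w\zeta_R)|^2,\qquad q=-\partial_\lambda V(\cdot,0)=\frac2\pi\,\frac z{1+z^2}.
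$$
We have $|\nabla(w\zeta_R)|^2=w^2|\nabla\zeta_R|^2+\nabla w\cdot\nabla(w\zeta_R^2)$. Integration by parts and \eqref{ext} give
$$
I=\int\big(w^2|\nabla\zeta_R|^2-w\zeta_R^2\Delta V\big)+\int_{\re^n}\big(q-f(u)\big)w\zeta_R^2 .
$$
By \eqref{V}, the first integrand is $O(R^{-2})$. Its support has volume $O(R^{n+1})$, so the first integral is $O(R^{n-1})$. For large $R$, stability gives $I\ge\int_{\re^n}f'(u)w^2\zeta_R^2$. Hence, for any fixed $A\ge2$,
\begin{equation}\label{comb}
I\le AI-\int_{\re^n}f'(u)w^2\zeta_R^2\le CR^{n-1}+\int_{\re^n}F\zeta_R^2,
\end{equation}
where $F=A\big(q-f(u)\big)w-f'(u)w^2$.

We bound $F$ pointwise in $\re^n\setminus\cone$. Put $e=\sigma-u$ and $b=(1+z^2)^{-1/2}$. Since $u=\sigma|u|$, condition \eqref{bist} says that
$$
f(u)=|u|(1+|u|)k(u)\,e .
$$
In particular $|f(u)|\le C|e|$. Because $k>0$ and $f'(0)=k(0)>0$, we can fix $A\geq2$ and $c>0$ such that
$$
A|\rho|(1+|\rho|)k(\rho)+f'(\rho)\ge c\quad\text{for }|\rho|\le M .
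$$
Then $Af(u)e+f'(u)e^2\ge ce^2$. Moreover,
$$
|q|\le b,\qquad |w-e|=|V(\cdot,0)-\sigma|=\frac2\pi\arctan\frac1{|z|}\le b .
$$
Writing $w=e+(w-e)$ in $F$, we obtain
$$
F\le-ce^2+C(b|e|+b^2)\le C'b^2 .
$$
Finally, let $y=(s+t)/\sqrt2$. On functions of $s$ and $t$, the measure $dx$ is a constant multiple of $(st)^{m-1}dy\,dz$. On the support of $\zeta_R$ we have $st\le CR^2$ and $0\le y\le CR$. Therefore
$$
\int_{\re^n}b^2\zeta_R^2\le CR^{n-1}\int_\re\frac{dz}{1+z^2},
$$
and \eqref{comb} gives $I\le CR^{n-1}$.
\end{proof}

The energy of $V$ is larger by a logarithm, and it concentrates on the cone.

\begin{lem}\label{conc}
For every $\psi\in\test$,
$$
\lim_{R\to\infty}\frac1{R^{n-1}\log R}\int V_z^2\,\psi_R=\frac2\pi\int_{\cone}\psi(x,0)\,d\mathcal H^{n-1}.
$$
\end{lem}

\begin{proof}
The function $\Psi(\tau,\lambda)=\int_{\{z=\tau\}}\psi(x,\lambda)\,d\mathcal H^{n-1}$ is continuous and has compact support. By scaling and the coarea formula,
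$$
R^{1-n}\int V_z^2\psi_R=\int_0^\infty\!\!\int_\re\kappa_R\Psi\,d\tau\,d\lambda,\qquad
\kappa_R=\frac4{\pi^2}\,\frac{(\lambda+1/R)^2}{\big(\tau^2+(\lambda+1/R)^2\big)^2}.
$$
Fix $\delta>0$. We have $\int_\re\kappa_R\,d\tau=\frac2\pi(\lambda+1/R)^{-1}$ and $\kappa_R\le(\tau^2+\lambda^2)^{-1}$. So the integral of $\kappa_R$ is $\frac2\pi\log R+O(1)$ over $(-\delta,\delta)\times(0,\delta)$, and $O(1)$ over the rest of the support of $\Psi$. Since $\delta$ is arbitrary, the limit is $\frac2\pi\Psi(0,0)$.
\end{proof}

\section{Instability in dimensions 4 and 6}

We first express the second variation through first derivatives of $v$ alone. For $\varphi\in\test$, define a quadratic form in $p\in\re^n$, with coefficients in $\test$, by
$$
P_\varphi(p)=|p_i\nabla(\varphi z_i)|^2+p_ip_k\,\partial_jT_{ijk},\qquad T_{ijk}=\varphi^2(z_iz_{jk}-z_jz_{ik}).
$$

\begin{lem}\label{second}
Every bounded solution $v$ of \eqref{ext} satisfies
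\begin{equation}\label{QP}
Q_v(\varphi z_iv_i)=\int P_\varphi(\nabla_xv).
\end{equation}
Moreover,
\begin{equation}\label{Pz}
P_\varphi(\nabla z)=|\nabla\varphi|^2-|D^2z|^2\varphi^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $a^i=\varphi z_i$ and $\xi=a^iv_i$. Each $v_i$ is harmonic and satisfies $-\partial_\lambda v_i=f'(u)v_i$ on $\{\lambda=0\}$. Testing with $a^i\xi$ and summing gives $\int_{\re^n}f'(u)\xi^2=\int\nabla v_i\cdot\nabla(a^i\xi)$. Hence
\begin{align*}
Q_v(\xi)&=\int\nabla a^i\cdot(v_i\nabla\xi-\xi\nabla v_i)\\
&=\int|v_i\nabla a^i|^2+\int a^j\nabla a^i\cdot(v_i\nabla v_j-v_j\nabla v_i).
\end{align*}
In $a^j\nabla a^i=\varphi z_iz_j\nabla\varphi+\varphi^2z_j\nabla z_i$, the first summand is symmetric in $i,j$ and contributes nothing. For the second we use
$$
v_iv_{jk}-v_jv_{ik}=\partial_j(v_iv_k)-\partial_i(v_jv_k).
$$
After exchanging $i$ and $j$ in the last term, the last integral becomes $-\int T_{ijk}\,\partial_j(v_iv_k)$. An integration by parts in $x_j$ proves \eqref{QP}.

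By \eqref{z} we have $z_i\nabla(\varphi z_i)=\nabla\varphi$, $z_kT_{ijk}=0$ and $z_iT_{ijk}=\varphi^2z_{jk}$. Differentiating the second identity, we get
$$
z_iz_k\,\partial_jT_{ijk}=-z_iT_{ijk}z_{jk}=-\varphi^2|D^2z|^2,
$$
which proves \eqref{Pz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $Q_v\ge0$ on all test functions supported outside some compact set. Let $\varphi\in\test$ have support $K$. Since $z$ is homogeneous of degree one, the coefficients of $P_{\varphi_R}$ are $R^{-2}$ times those of $P_\varphi$, evaluated at $(x,\lambda)/R$. By Proposition \ref{close}, and by Lemma \ref{conc} with some $\psi\ge\mathbf 1_K$,
$$
\int_{RK}|\nabla_x(v-V)|^2=O(R^{n-1}),\qquad\int_{RK}|\nabla_xV|^2=O(R^{n-1}\log R).
$$
So \eqref{QP} and the Cauchy--Schwarz inequality give
$$
Q_v(\varphi_Rz_iv_i)=\int P_{\varphi_R}(\nabla_xV)+O\big(R^{n-3}\sqrt{\log R}\,\big).
$$
The left side is nonnegative for large $R$. By \eqref{V} and \eqref{Pz}, the integrand on the right is $R^{-2}V_z^2\psi_R$, with $\psi=|\nabla\varphi|^2-|D^2z|^2\varphi^2$. Dividing by $R^{n-3}\log R$ and applying Lemma \ref{conc}, we find
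\begin{equation}\label{conestab}
\int_{\cone}\big(|\nabla\varphi|^2-|D^2z|^2\varphi^2\big)(x,0)\,d\mathcal H^{n-1}\ge0\quad\text{for all }\varphi\in\test .
\end{equation}

It remains to recall why this fails. Let $r=|x|$. By \eqref{z}, $|D^2z|^2=(n-2)/r^2$ on $\cone$. Take $h\in C_c^\infty(\re)$, and $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$. Set
$$
g(r)=r^{-(n-3)/2}h(\log r),\qquad\varphi=g(r)\chi(z/r)\chi(\lambda).
$$
Then $\varphi\in\test$, because $|z|=r/\sqrt2$ where $st=0$. Up to a positive factor, the integral in \eqref{conestab} is
$$
\int_0^\infty\Big(g'^2-\frac{n-2}{r^2}\,g^2\Big)r^{n-2}\,dr=\int_\re\Big(h'^2+\frac{n^2-10n+17}4\,h^2\Big).
$$
For both $n=4$ and $n=6$ the coefficient of $h^2$ equals $-7/4$. The integral is therefore negative for $h=\chi(\cdot/L)$ with $L$ large, contradicting \eqref{conestab}.
\end{proof}

\section{Saddle solutions for arbitrary nonlinearities}

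In this section we test stability with the angular derivative in the $(s,t)$-plane. Abatangelo and Terracini \cite{AT} used this derivative to prove radial symmetry of doubly radial solutions of low Morse index for local equations.

We need the following case of \cite[Proposition 1.7]{FS}, applied to $u/\|u\|_\infty$: every bounded stable solution of \eqref{eq} satisfies
\begin{equation}\label{BV}
\sup_{x_0\in\re^n}\int_{B_R(x_0)}|\nabla u|\le CR^{n-1}\log R\quad\text{for }R\ge2 .
\end{equation}
Stability is defined there through the quadratic form of $(-\Delta)^{1/2}-f'(u)$. It follows from ours by cutting off harmonic extensions.

\begin{proof}[Proof of Theorem \ref{radial}]
As $\nabla_xv(\cdot,\lambda)$ is an average of translates of $\nabla u$, it also satisfies \eqref{BV}. The regularity estimate and interior estimates for harmonic functions give $|\nabla v|\le C/(1+\lambda)$. Hence
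\begin{equation}\label{growth}
\int_{B_R\times(0,R)}|\nabla_xv|^2\le CR^{n-1}\log^2R .
\end{equation}

Let $\omega=tv_s-sv_t$. For $1\le i,j\le m$, the functions
$$
W^{ij}=x_{m+j}v_i-x_iv_{m+j}=\frac{x_i}s\,\frac{x_{m+j}}t\,\omega
$$
are derivatives of $v$ along rotations, so they solve the linearized problem. Let $\eta$ be Lipschitz with compact support. Testing with $W^{ij}\eta^2$ gives $\sum_{i,j}Q_v(W^{ij}\eta)=\int\omega^2|\nabla\eta|^2$. On the other hand $|W|=|\omega|$, and in $\{st>0\}$
$$
\sum_{i,j}|\nabla(W^{ij}\eta)|^2=|\nabla(\omega\eta)|^2+(m-1)\Big(\frac1{s^2}+\frac1{t^2}\Big)\omega^2\eta^2 .
$$
The function $|W|\eta$ is Lipschitz, so $Q_v(|W|\eta)\ge0$. With $\varrho=|(x,\lambda)|$ we have $s^{-2}+t^{-2}\ge4\varrho^{-2}$, and therefore
$$
4(m-1)\int\frac{\omega^2\eta^2}{\varrho^2}\le\int\omega^2|\nabla\eta|^2 .
$$

Let $a=m-\frac14$, so that $a^2<4(m-1)$ for $m=2,3$. Take $\eta=(1+\varrho)^{-a}\chi(\varrho/R)$, where now $\chi$ is smooth, equal to $1$ in $[0,1]$ and to $0$ in $[2,\infty)$. In $\{\varrho<R\}$ we have $|\nabla\eta|\le a\eta/\varrho$. Using $|\omega|\le\varrho|\nabla_xv|$ and \eqref{growth}, we obtain
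\begin{align*}
\big(4(m-1)-a^2\big)\int_{\{\varrho<R\}}\frac{\omega^2}{\varrho^2(1+\varrho)^{2a}}
&\le CR^{-2a}\int_{\{\varrho<2R\}}|\nabla_xv|^2\\
&\le CR^{-1/2}\log^2R .
\end{align*}
Letting $R\to\infty$ gives $\omega\equiv0$, that is, $u$ is radial. A radial function vanishing on $\cone$ is identically zero, so it is not a saddle solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} L. Abatangelo and S. Terracini, \emph{A note on the complete rotational invariance of biradial solutions to semilinear elliptic equations}, arXiv:1007.3172.

\bibitem{ABS} G. Alberti, G. Bouchitt\'e and P. Seppecher, \emph{Phase transition with the line-tension effect}, Arch. Rational Mech. Anal. \textbf{144} (1998), 1--46.

\bibitem{CSM} X. Cabr\'e and J. Sol\`a-Morales, \emph{Layer solutions in a half-space for boundary reactions}, Comm. Pure Appl. Math. \textbf{58} (2005), 1678--1732.

\bibitem{CT1} X. Cabr\'e and J. Terra, \emph{Saddle-shaped solutions of bistable diffusion equations in all of $\re^{2m}$}, J. Eur. Math. Soc. \textbf{11} (2009), 819--843.

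\bibitem{CT2} X. Cabr\'e and J. Terra, \emph{Qualitative properties of saddle-shaped solutions to bistable diffusion equations}, Comm. Partial Differential Equations \textbf{35} (2010), 1923--1957.

\bibitem{Ci} E. Cinti, \emph{Saddle-shaped solutions of bistable elliptic equations involving the half-Laplacian}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{12} (2013), 623--664. Numbering as in arXiv:1107.2306.

\bibitem{Ci2} E. Cinti, \emph{Saddle-shaped solutions for the fractional Allen--Cahn equation}, Discrete Contin. Dyn. Syst. Ser. S \textbf{11} (2018), 441--463.

\bibitem{FSP} J.-C. Felipe-Navarro and T. Sanz-Perela, \emph{Uniqueness and stability of the saddle-shaped solution to the fractional Allen--Cahn equation}, arXiv:1810.08483.

\bibitem{FS} A. Figalli and J. Serra, \emph{On stable solutions for boundary reactions: a De Giorgi-type result in dimension $4+1$}, Invent. Math. \textbf{219} (2020), 153--177. Numbering as in arXiv:1705.02781.

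\bibitem{GJ} C. Gui, J. Jin, Q. Li, W. Xie, W. Yang and M. Zhao, \emph{The fractional De Giorgi conjecture in dimension eight for $1/2\le s<1$}, arXiv:2612.31096.

\bibitem{Le} N. Q. Le, \emph{On the second inner variation of the Allen--Cahn functional and its applications}, Indiana Univ. Math. J. \textbf{60} (2011), 1843--1856.

\bibitem{To} Y. Tonegawa, \emph{On stable critical points for a singular perturbation problem}, Comm. Anal. Geom. \textbf{13} (2005), 439--459.

\end{thebibliography}

\end{document}
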